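\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\err}{\mathrm{err}}
\title{Agreement among Entangled Bayesians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents with a common prior can bring their expectations within $\varepsilon$ of each other by exchanging a number of bits that is polynomial in $1/\varepsilon$. We show that if they share entanglement, then polylogarithmically many classical bits suffice, for every prior. This holds for expectations of vectors, and hence for beliefs over $d$ outcomes: $n$ agents need $O(nd^2\log^2(nd/\varepsilon))$ bits. The agents remember everything they observe, and no later measurement can disturb their agreement. For two agents and a single event we determine the cost up to a factor of $\log\log(1/\varepsilon)$. The proof reduces agreement to a no-trade condition, which is then verified by a cutting-plane search.
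\end{abstract}

\section{Introduction}
How long must rational agents talk before they agree? Agents with a common prior hold equal beliefs once these beliefs are common knowledge (Aumann, 1976), and they can reach this point by repeatedly announcing them (Geanakoplos and Polemarchakis, 1982). Such a conversation may, however, be very long.

Suppose first that only one agent is informed. She then announces her estimate, and about $\log(1/\varepsilon)$ bits are necessary and sufficient for agreement within $\varepsilon$. When two agents are informed, each announcement changes the listener's estimate, which calls for another announcement. Aaronson (2005) showed that $O(1/(\delta\varepsilon^2))$ bits nevertheless bring the estimates within $\varepsilon$ with probability $1-\delta$, regardless of how much the agents know. He left open the exponential gap between $\log(1/\varepsilon)$ and $1/\varepsilon^2$.

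We settle the entanglement-assisted form of this question. Our agents have classical signals, make classical public announcements, and have perfect recall. They also share a quantum state that is independent of their signals. We find that the logarithmic end of the gap is the correct one: two agents need $\Omega(\log(1/\varepsilon))$ bits in the worst case, and $O(\log(1/\varepsilon)\log\log(1/\varepsilon))$ bits always suffice.

Our main result concerns agreement on several quantities at once, such as the probabilities of $d$ outcomes. This problem does not reduce to the scalar one, since what the agents learn while discussing one quantity can undo their agreement on another. We show that any number of agents can agree on all $d$ quantities at a cost that is polynomial in $d$ and $\log(1/\varepsilon)$.

The argument has three steps. First, we consider a mediator who publishes a single vector of prices. The agents agree with these prices exactly when none of them can profit by trading at them. By the minimax theorem, it is enough for the mediator to defeat each trading scheme separately. Second, a known trading scheme can be defeated after asking the agents for their demands at only a few prices. Third, entanglement allows the agents to dispense with the mediator. They carry out his computation without observing its intermediate steps, read the prices, and run the computation backwards. This ability to take messages back is our only use of quantum mechanics.

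We give two applications. Agreement can be added to any forecasting procedure at almost no loss of accuracy. We also exhibit priors under which entangled agents agree exactly after eight bits, while classical agents need $\Omega(d\log(1/\varepsilon))$.

We do not resolve Aaronson's original question, which concerns agents without entanglement. Nor do we know whether the quadratic dependence on $d$ is necessary. As in his communication bound, agents follow the protocol and local computation is free.

\subsection*{Related literature}

\paragraph{The complexity of agreement.}
The closest work is Aaronson (2005). Frongillo, Neyman and Waggoner (2023) studied when approximate agreement implies accuracy. Collina, Goel, Gupta and Roth (2025) treated vector-valued predictions and replaced Bayesian rationality by calibration conditions. The general bounds in these papers charge each round of disagreement to an improvement in a bounded score, and are polynomial in $1/\varepsilon$. Bedaywi, Emmons, Haghtalab and Russell (2026) showed that reaching lasting agreement on an action through repeated announcements can take exponentially longer than optimal communication.

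\paragraph{Agreement in quantum theory.}
Contreras-Tejada et al.\ (2021) and Cepollaro and Di Biagio (2026) extended Aumann's theorem to observers of quantum systems. Our concern is the length of the conversation, in the entanglement-assisted model of Cleve and Buhrman (1997).

\paragraph{Calibration and no trade.}
The link between agreement and the absence of profitable trade goes back to Milgrom and Stokey (1982). Our use of the minimax theorem follows Hart's proof that calibrated forecasts exist (Hart, 2022). Randomizing among forecasts so as to neutralize a bet is the hedging technique of Foster (1999) and Foster and Hart (2021). In several dimensions this amounts to solving an expected variational inequality. Zhang et al.\ (2025) showed how to do so in time polynomial in the dimension and $\log(1/\varepsilon)$, building on Papadimitriou and Roughgarden (2008). Lemma~\ref{lem:hedge} is a communication version of their result, which we prove by the center-of-gravity method. Tsitsiklis and Luo (1987) used that method for distributed convex optimization.

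\paragraph{Private and reversible computation.}
Erasing intermediate results by reversing a computation is due to Bennett (1973). It was applied to communication protocols by Cleve, van Dam, Nielsen and Tapp (1998), and to privacy by Klauck (2004). Lemma~\ref{lem:erase} adapts this technique. Our separating example rests on the fact that two classical parties cannot compute a conjunction privately (see Kushilevitz, 1992).

\bigskip
Section~\ref{sec:model} sets out the model, \S\ref{sec:main} contains the main results, and \S\ref{sec:app} the applications. The remaining proofs are in the appendices.

\section{Model}\label{sec:model}

\paragraph{Information structures.}
There are $n\geq 2$ agents. Agent $i$ observes a signal $s_i$ from a finite set $S_i$. We write $s=(s_1,\ldots,s_n)$ and $S=\prod_i S_i$. The agents care about a random vector $\theta\in[0,1]^d$. An \emph{information structure} is an arbitrary joint distribution of $(\theta,s)$, known to all. If $\theta$ is the indicator vector of one of $d$ outcomes, then its conditional expectation is a posterior belief over these outcomes. Logarithms are to base $2$.

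\paragraph{Protocols.}
A \emph{protocol of length $c$} specifies a state of finitely many qubits, divided among the agents and independent of $(\theta,s)$, and a list of $c$ speakers. Before each announcement, and once after the last, every agent applies a unitary to her qubits and measures some of them in the computational basis. These operations may depend on her \emph{record}, which consists of her signal, the announcements so far, and all her earlier measurement outcomes. Each speaker publicly announces one bit, as a function of her record. No qubit is discarded and no part of a record is forgotten. The protocol may depend on the information structure.

A \emph{classical} protocol uses only private and public coins. This is a special case, since coins can be produced by measurements.

\paragraph{Agreement.}
An agreement would mean little if an agent could overturn it by inspecting a qubit in her possession. We therefore allow every agent, once the protocol is over, to perform an arbitrary \emph{final measurement} on all her qubits, chosen as a function of her record. Her \emph{posterior expectation} $x_i\in[0,1]^d$ is the expectation of $\theta$ conditioned on her record and the outcome of this measurement.

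\begin{definition}
A protocol \emph{reaches $\varepsilon$-agreement} if, for every choice of final measurements, $\E\|x_i-x_j\|_1\leq\varepsilon$ for all agents $i$ and $j$.
\end{definition}

By Markov's inequality, $\varepsilon\delta$-agreement implies $\bP(\|x_i-x_j\|_1>\varepsilon)\leq\delta$, which is the criterion used by Aaronson (2005).

\paragraph{One informed agent.}
Entanglement does not shorten a one-sided report. This yields the following benchmark, proved in Appendix~\ref{app:rest}.

\begin{proposition}\label{prop:lower}
For every $d\geq1$ and $\varepsilon>0$ there is a two-agent information structure in which every protocol that reaches $\varepsilon$-agreement has length at least $d\log\frac{1}{5\varepsilon}-1$.
\end{proposition}

\section{Reaching agreement}\label{sec:main}

\paragraph{Main results.}
Up to a polynomial, no information structure is harder than this benchmark. All implied constants below are absolute.

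\begin{theorem}\label{thm:main}
For every information structure and every $\varepsilon\in(0,1/4)$ there is a protocol of length
$$O\big(nd^2\log^2(nd/\varepsilon)\big)$$
that reaches $\varepsilon$-agreement.
\end{theorem}

For two agents and one quantity, the benchmark is nearly attained.

\begin{theorem}\label{thm:scalar}
Let $n=2$ and $d=1$. For every information structure and every $\varepsilon\in(0,1/4)$ there is a protocol of length $O(\log(1/\varepsilon)\log\log(1/\varepsilon))$ that reaches $\varepsilon$-agreement.
\end{theorem}

We prove Theorem~\ref{thm:main} in this section. Theorem~\ref{thm:scalar} needs a faster search in one of the steps, which is given in Appendix~\ref{app:scalar}.

\paragraph{Mediated forecasts.}
Fix an integer $b\geq2$. Let $\eta=2^{-b}$ and let $G=\{0,\eta,2\eta,\ldots,1\}^d$.

A \emph{schedule of length $c$} is a list of $c$ pairs, each consisting of a sender and a receiver. In a \emph{procedure} with this schedule, each sender in turn passes one bit to the corresponding receiver. This bit is a function of the sender's signal and of the bits she has received. The procedure \emph{computes} a function $g$ on $S$ if, at its end, every agent can determine $g(s)$ from her signal and the bits she has received. Procedures are classical and deterministic.

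Given a schedule, let $\cF$ be the finite set of functions $g\colon S\to G$ computed by procedures with that schedule. A \emph{mediated forecast} is a distribution $\lambda\in\Delta(\cF)$. A mediator secretly draws $g\sim\lambda$, independently of $(\theta,s)$, and publishes only $V=g(s)$. The \emph{error} of the forecast is
$$
\err(\lambda)=\sum_{i=1}^n\E\big\|\E(\theta\mid s_i,V)-V\big\|_1 .
$$
When the error is small, all agents' expectations are close to $V$, and hence to each other.

\paragraph{A no-trade characterization.}
Regard the coordinates of $\theta$ as the values of $d$ assets, and $v\in G$ as a vector of prices. A \emph{trading scheme} $a=(a_1,\ldots,a_n)$ consists of functions $a_i\colon S_i\times G\to[-1,1]^d$, where $a_i(s_i,v)$ is the portfolio that agent $i$ buys at prices $v$. If prices are set by $g$, the agents' total expected profit is
$$
U(a,g)=\E\Big\langle\sum_{i=1}^n a_i(s_i,g(s)),\ \theta-g(s)\Big\rangle .
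$$

\begin{proposition}\label{prop:notrade}
For every schedule,
$$\min_{\lambda\in\Delta(\cF)}\err(\lambda)=\max_a\min_{g\in\cF}U(a,g).$$
\end{proposition}
\begin{proof}
For a fixed $\lambda$,
$$
\sum_g\lambda(g)U(a,g)=\sum_i\E\big\langle a_i(s_i,V),\ \E(\theta\mid s_i,V)-V\big\rangle .
$$
The right-hand side is maximized by letting each coordinate of $a_i(s_i,V)$ be the sign of the corresponding coordinate of $\E(\theta\mid s_i,V)-V$. Its maximum is therefore $\err(\lambda)$. The left-hand side is bilinear in $(\lambda,a)$, and both variables range over polytopes. The claim follows from the minimax theorem.
\end{proof}

\paragraph{Pricing against a known trading scheme.}
Proposition~\ref{prop:notrade} allows us to choose the procedure after seeing the trading scheme. The agents' beliefs then play no further role. It suffices to find, for each realization of the signals, a lottery over prices at which the scheme earns almost nothing, whatever the assets are worth.

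\begin{lemma}\label{lem:hedge}
There is a schedule of length $O(nd^2b^2)$ such that $\min_{g\in\cF}U(a,g)\leq3nd\eta$ for every trading scheme $a$.
\end{lemma}
\begin{proof}
We use Gr\"unbaum's (1960) inequality: a closed half-space whose boundary passes through the centroid of a convex body contains at most a fraction $1-1/e$ of its volume.

Fix $a$ and $s$, and let $z(v)=\sum_i a_i(s_i,v)$ be the aggregate demand. Let $\hat z(v)$ be the same sum after each coordinate of each summand is rounded to a nearest multiple of $\eta$. Then
\begin{equation}\label{eq:round}
\|\hat z(v)\|_1\leq nd\qquad\text{and}\qquad\|\hat z(v)-z(v)\|_1\leq nd\eta .
\end{equation}

Set $K_0=[0,1]^d$ and $T=2db$. In step $t=1,\ldots,T$, agent 1 computes the centroid $c_t$ of $K_{t-1}$ and sends a nearest point $v_t\in G$ to the others. They reply with their rounded demands at $v_t$. She thus learns $z_t=\hat z(v_t)$, and sets
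$$K_t=\{y\in K_{t-1}:\langle z_t,y-c_t\rangle\geq0\}.$$
Each $K_t$ is a convex body, since $c_t$ lies in the interior of $K_{t-1}$. We claim that
\begin{equation}\label{eq:cut}
\min_{t}\ \langle z_t,y-c_t\rangle\leq nd\eta\qquad\text{for all }y\in K_0 .
\end{equation}
This is clear if some $z_t$ vanishes. Otherwise the volume of $K_T$ is at most $(1-1/e)^{2db}<\eta^d$. The cube $y+\eta(K_0-y)$ is contained in $K_0$ and has volume $\eta^d$, so it contains a point $y'\notin K_T$. This point satisfies $\langle z_t,y'-c_t\rangle<0$ for some $t$. Since $\|y-y'\|_\infty\leq\eta$, the first bound in \eqref{eq:round} gives \eqref{eq:cut}.

By \eqref{eq:cut} and the minimax theorem, there is a probability vector $(p_1,\ldots,p_T)$ such that
$$\sum_t p_t\langle z_t,y-c_t\rangle\leq nd\eta\qquad\text{for all }y\in K_0.$$
Agent 1 knows all the $z_t$ and $c_t$, so she can select such a vector. By \eqref{eq:round}, replacing $c_t$ with $v_t$ changes the sum by at most $nd\eta$, and so does then replacing $z_t$ with $z(v_t)$. Hence
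\begin{equation}\label{eq:hedged}
\sum_t p_t\langle z(v_t),y-v_t\rangle\leq3nd\eta\qquad\text{for all }y\in K_0 .
\end{equation}

Agent 1 uses an independent uniform random number to draw $t$ according to $p$, and sends the output $v_t$ to the others. Applying \eqref{eq:hedged} with $y=\theta$ shows that the expected profit is at most $3nd\eta$. Some fixed value of the random number does at least as well, and fixing it gives a procedure. Every vector is sent using $O(db)$ bits, and $O(nT)$ vectors are sent, in an order that does not depend on $a$ or $s$.
\end{proof}

\paragraph{Removing the mediator.}
We first shorten the mediator's random seed, by a sampling argument in the manner of Newman (1991). Let $\kappa=2(b+1)d+2b$ and $m=2^\kappa$, so that $|G|/\sqrt m\leq\eta$.

\begin{lemma}\label{lem:sample}
For every $\lambda\in\Delta(\cF)$ there are $g_1,\ldots,g_m\in\cF$ whose empirical distribution $\hat\lambda$ satisfies $\err(\hat\lambda)\leq\err(\lambda)+nd\eta$.
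\end{lemma}
\begin{proof}
For an agent $i$, a coordinate $j$, a price vector $v$ and a signal value $\sigma\in S_i$ of positive probability, let
$$Y_{ijv\sigma}(g)=\E\big((\theta_j-v_j)\one_{g(s)=v}\mid s_i=\sigma\big)\in[-1,1].$$
Then
$$\err(\lambda)=\sum_{i,j,v}\sum_\sigma\bP(s_i=\sigma)\,\big|\E_{g\sim\lambda}Y_{ijv\sigma}(g)\big| .$$
Draw $g_1,\ldots,g_m$ independently from $\lambda$. The empirical mean of each $Y_{ijv\sigma}$ has variance at most $1/m$, so its expected distance from the true mean is at most $1/\sqrt m$. The expectation of $\err(\hat\lambda)$ is thus at most $\err(\lambda)+nd|G|/\sqrt m$, and some sample attains this bound.
\end{proof}

The agents cannot simply draw a procedure and run it aloud. They would learn which procedure was drawn and which messages were sent, and either could move their expectations away from $V$. Entanglement allows them to learn $V$ alone.

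\begin{lemma}\label{lem:erase}
Let $\kappa\geq0$, and let $(g_r)_{r\in\{0,1\}^\kappa}$ be functions on $S$ computed by procedures with a common schedule of length $c$. There is a protocol of length $4(c+n\kappa)$ after which, for every choice of final measurements,
$$x_i=\E(\theta\mid s_i,V)\qquad\text{for all }i,$$
where $V=g_r(s)$ and $r$ is uniform and independent of $(\theta,s)$.
\end{lemma}
\begin{proof}
We use teleportation (Bennett et al., 1993). One agent can transfer a qubit to another by consuming a maximally entangled pair and announcing two measurement outcomes. These two bits are uniform, whatever the history and the state of the transferred qubit. The sender's two measured qubits are left in the basis state given by the announced bits.

Agents 1 and 2 privately draw independent uniform strings $r_1,r_2\in\{0,1\}^\kappa$. For $i>2$ let $r_i$ be empty. Put $r=r_1\oplus r_2$, and consider the following procedure on the inputs $(s_i,r_i)$. Agent 2 sends $r_2$ to agent 1, who sends $r$ to all the others, and then the procedure for $g_r$ is run. This takes $C=c+n\kappa$ bits. Write the $k$th bit as $h_k(y)$, where $y$ is the string of bits that its sender received before it, and the function $h_k$ is determined by her input.

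The protocol has three phases.
\begin{enumerate}
\item For $k=1,\ldots,C$, the $k$th sender applies the unitary
$$|y\rangle|u\rangle\mapsto|y\rangle|u\oplus h_k(y)\rangle$$
to the qubits she has received and a fresh qubit in state $|0\rangle$. She teleports the latter, which we call qubit $k$, to the $k$th receiver.
\item Each agent writes $V$ into fresh qubits in the same way, and measures them.
\item For $k=C,\ldots,1$, the $k$th receiver teleports qubit $k$ back to its sender, who applies the same unitary again.
\end{enumerate}
By induction, in the first phase qubit $k$ is put in the basis state given by the $k$th bit of the procedure. The measurements in the second phase therefore return $V=g_r(s)$ and disturb nothing. When qubit $k$ comes back in the third phase, its sender still holds all the qubits of smaller index that she received. The unitary thus returns qubit $k$ to $|0\rangle$. There are $2C$ teleportations, so the length is $4C$.

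Let $M$ be the string of announcements. The record of agent $i$ is equivalent to $(s_i,r_i,V,M)$. All her qubits end in basis states determined by this record, so a final measurement adds no information about $\theta$. The string $M$ is independent of $(\theta,s,r_1,r_2)$. Moreover, $r$ is uniform conditioned on $(\theta,s,r_i)$, and hence $r_i$ is independent of $(\theta,s,V)$. It follows that
$$x_i=\E(\theta\mid s_i,r_i,V,M)=\E(\theta\mid s_i,V).$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b=\lceil\log(4nd/\varepsilon)\rceil$. By Proposition~\ref{prop:notrade} and Lemma~\ref{lem:hedge}, some schedule of length $c=O(nd^2b^2)$ admits a mediated forecast with error at most $3nd\eta$. Lemma~\ref{lem:sample} gives a list of $2^\kappa$ functions whose empirical distribution has error at most $4nd\eta\leq\varepsilon$. Apply Lemma~\ref{lem:erase} to this list. The resulting protocol has length $4(c+n\kappa)=O(nd^2b^2)$. For $i\neq j$ and any final measurements,
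$$\E\|x_i-x_j\|_1\leq\E\|x_i-V\|_1+\E\|x_j-V\|_1\leq\varepsilon .$$
\end{proof}

\section{Applications}\label{sec:app}

\paragraph{Agreement and accuracy.}
Agents can agree while knowing little. Suppose that they have a procedure that produces a good forecast, but leaves them in disagreement. The next result shows that they can keep its accuracy and agree as well.

\begin{proposition}\label{prop:accuracy}
Let $F\colon S\to[0,1]^d$ be computed by a procedure of length $k$, and let $\varepsilon\in(0,1/4)$. There is a protocol of length $O(k+nd^2\log^2(nd/\varepsilon))$ that reaches $\varepsilon$-agreement and satisfies
$$\E\|\theta-x_i\|_2^2\leq\E\|\theta-F(s)\|_2^2+\varepsilon\qquad\text{for all }i.$$
\end{proposition}

The proof, in Appendix~\ref{app:rest}, adds one more trader, who bets that $F$ is a better forecast than the published prices.

\paragraph{A prior for which entanglement is essential.}
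A classical conversation can be forced to reveal something that starts a much longer dispute. Let $d\geq2$ and $\varepsilon\leq1/257$. Agent $i\in\{1,2\}$ observes a fair bit $t_i$ and a uniform point $w_i$ of the grid
$$W=\big(257\varepsilon\mathbb{Z}\cap[-1,1]\big)^{d-1}.$$
These four variables are independent. The first coordinate of $\theta$ is $t_1t_2$, and the other $d-1$ coordinates are given by
\begin{equation}\label{eq:example}
\tfrac12(1,\ldots,1)+\tfrac14\big[(1-t_1)(1-2t_2)\,w_1+(1-t_2)(1-2t_1)\,w_2\big].
\end{equation}

\begin{proposition}\label{prop:example}
In this information structure there is a protocol of length $8$ that reaches $0$-agreement. Every classical protocol that reaches $\varepsilon$-agreement has length at least $(d-1)\log\frac{1}{257\varepsilon}-4$.
\end{proposition}

To agree on the first coordinate, the agents must essentially learn $t_1t_2$. If they learn nothing else, then the vectors $w_i$ do not affect their expectations. In a classical conversation, however, one agent finds out the other's bit when $t_1=t_2=0$. Her vector then becomes relevant and has to be transmitted. The formal proof is in Appendix~\ref{app:rest}.

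\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Aaronson, S. (2005). The complexity of agreement. \emph{STOC}, 634--643.

Aumann, R. (1976). Agreeing to disagree. \emph{Annals of Statistics} 4, 1236--1239.

Bedaywi, M., S. Emmons, N. Haghtalab and S. Russell (2026). Computationally efficient collaborative communication via regularity-based coarsening. arXiv:2608.05327.

Bennett, C. (1973). Logical reversibility of computation. \emph{IBM Journal of Research and Development} 17.

Bennett, C., G. Brassard, C. Cr\'epeau, R. Jozsa, A. Peres and W. Wootters (1993). Teleporting an unknown quantum state via dual classical and Einstein--Podolsky--Rosen channels. \emph{Physical Review Letters} 70.

Cepollaro, C. and A. Di Biagio (2026). Aumann's theorem beyond ontology: quantum, postquantum, and indefinite causal order. arXiv:2603.23595.

Cleve, R. and H. Buhrman (1997). Substituting quantum entanglement for communication. \emph{Physical Review A} 56.

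Cleve, R., W. van Dam, M. Nielsen and A. Tapp (1998). Quantum entanglement and the communication complexity of the inner product function. \emph{Quantum Computing and Quantum Communications}, LNCS 1509.

Collina, N., S. Goel, V. Gupta and A. Roth (2025). Tractable agreement protocols. \emph{STOC}.

Contreras-Tejada, P., G. Scarpa, A. Kubicki, A. Brandenburger and P. La Mura (2021). Observers of quantum systems cannot agree to disagree. \emph{Nature Communications} 12.

Feige, U., P. Raghavan, D. Peleg and E. Upfal (1994). Computing with noisy information. \emph{SIAM Journal on Computing} 23.

Foster, D. (1999). A proof of calibration via Blackwell's approachability theorem. \emph{Games and Economic Behavior} 29.

Foster, D. and S. Hart (2021). Forecast hedging and calibration. \emph{Journal of Political Economy} 129.

Frongillo, R., E. Neyman and B. Waggoner (2023). Agreement implies accuracy for substitutable signals. \emph{EC}.

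Geanakoplos, J. and H. Polemarchakis (1982). We can't disagree forever. \emph{Journal of Economic Theory} 28.

Gr\"unbaum, B. (1960). Partitions of mass-distributions and of convex bodies by hyperplanes. \emph{Pacific Journal of Mathematics} 10.

Hart, S. (2022). Calibrated forecasts: the minimax proof. arXiv preprint.

Klauck, H. (2004). Quantum and approximate privacy. \emph{Theory of Computing Systems} 37.

Kushilevitz, E. (1992). Privacy and communication complexity. \emph{SIAM Journal on Discrete Mathematics} 5.

Milgrom, P. and N. Stokey (1982). Information, trade and common knowledge. \emph{Journal of Economic Theory} 26.

Newman, I. (1991). Private vs.\ common random bits in communication complexity. \emph{Information Processing Letters} 39.

Nisan, N. (1993). The communication complexity of threshold gates. In \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, Vol.~1.

Papadimitriou, C. and T. Roughgarden (2008). Computing correlated equilibria in multi-player games. \emph{Journal of the ACM} 55.

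Tsitsiklis, J. and Z.-Q. Luo (1987). Communication complexity of convex optimization. \emph{Journal of Complexity} 3.

Zhang, B. H., I. Anagnostides, E. Tewolde, R. E. Berker, G. Farina, V. Conitzer and T. Sandholm (2025). Expected variational inequalities. \emph{ICML}.
\par\endgroup

\appendix
\section{Proof of Theorem~\ref{thm:scalar}}\label{app:scalar}
We rely on the following result of Nisan (1993). Two parties with public coins, each holding an $O(b)$-bit integer, can decide whether the first integer exceeds the second using $O(\log b)$ bits, with error probability at most $1/3$ on every input. A constant number of repetitions reduces the error to $1/30$.

\begin{lemma}\label{lem:scalar}
Let $n=2$ and $d=1$. There is a schedule of length $O(b\log b)$ such that $\min_{g\in\cF}U(a,g)\leq6\eta$ for every trading scheme $a$.
\end{lemma}
\begin{proof}
Fix $a$ and $s$, and define $z$ and $\hat z$ as in Lemma~\ref{lem:hedge}. Thus $|\hat z|\leq2$ and $|\hat z-z|\leq2\eta$. Using public coins, we construct an output $V\in G$ such that
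\begin{equation}\label{eq:scalar}
\E\big[\hat z(V)(y-V)\big]\leq4\eta\qquad\text{for all }y\in[0,1],
\end{equation}
where the expectation is over the coins. The expected profit is then at most $6\eta$, and fixing the coins proves the lemma.

The agents first exchange their rounded demands at $0$ and $1$. If $\hat z(0)\leq0$ they output $0$. Otherwise, if $\hat z(1)>0$, they output $1$. In either case \eqref{eq:scalar} holds. Assume from now on that $\hat z(0)>0\geq\hat z(1)$.

Call an interval $[u,u']$ \emph{good} if $\hat z(u)>0\geq\hat z(u')$. The interval $[0,1]$ is good, and a good dyadic interval longer than $\eta$ has exactly one good half. We search for a good interval of length $\eta$ by the backtracking walk of Feige, Raghavan, Peleg and Upfal (1994). Since $\hat z$ need not be monotone, we include the analysis.

Take the binary tree of dyadic intervals of depth $b$, and attach to each leaf an infinite path of copies of that leaf. The walk starts at the root. In each step, the agents test whether $\hat z$ is positive at the two endpoints of the current interval and, if its depth is less than $b$, at its midpoint. Each test is a comparison of two $O(b)$-bit integers, and is run with fresh coins and error at most $1/30$. If the tests say that the interval is not good, the walk moves to the parent, or stays put at the root. Otherwise it moves to the child that the tests declare good. Call the step \emph{correct} if all its tests are right. Conditioned on the past, this has probability at least $9/10$.

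Let $\Psi$ be the depth of the current node, minus twice the number of nodes that are not good on the path from the root to it, the current node included. Initially $\Psi=0$. A correct step either descends to a good node or ascends from a node that is not good, and so raises $\Psi$ by $1$. No step lowers $\Psi$ by more than $1$.

Run the walk for $10b$ steps. The number of incorrect steps is stochastically dominated by a binomial variable with parameters $10b$ and $1/10$. By Hoeffding's inequality, it reaches $4.5b$ with probability at most $e^{-2.45b}\leq\eta$. Outside this event the walk ends with $\Psi>b$. Its depth is then $b+j$ for some $j\geq1$. Its interval is good, since otherwise the leaf and its $j$ copies would give $\Psi\leq b+j-2(j+1)<b$.

The agents now exchange their rounded demands at the endpoints of the final interval. If it is not a good interval of length $\eta$, they output $0$. This case contributes at most $2\eta$ to \eqref{eq:scalar}. Otherwise, write the interval as $[u,u+\eta]$, and choose $p\in[0,1]$ with $p\hat z(u)+(1-p)\hat z(u+\eta)=0$. They output $u$ with probability $p$, and $u+\eta$ with probability $1-p$. For every $y$,
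$$p\,\hat z(u)(y-u)+(1-p)\,\hat z(u+\eta)(y-u-\eta)=p\,\hat z(u)\,\eta\leq2\eta .$$
This proves \eqref{eq:scalar}. In all, $O(b\log b)$ bits are sent. By inserting dummy bits we may assume that the two agents alternate for a fixed number of turns, so the schedule does not depend on $a$, on $s$, or on the coins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
Repeat the proof of Theorem~\ref{thm:main} with Lemma~\ref{lem:scalar} in place of Lemma~\ref{lem:hedge}. The error bound is unchanged, as $3nd\eta=6\eta$. Now $c=O(b\log b)$ and $\kappa=O(b)$, with $b=\lceil\log(8/\varepsilon)\rceil$.
\end{proof}

\section{Additional proofs}\label{app:rest}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\theta=s_1$ be uniform on $L=(5\varepsilon\mathbb{Z}\cap[0,1])^d$, and let $s_2$ be constant. Then $|L|\geq(5\varepsilon)^{-d}$ and $x_1=\theta$. In a protocol of length $c$ that reaches $\varepsilon$-agreement, $\|x_2-\theta\|_1\leq2\varepsilon$ with probability at least $1/2$. On this event agent 2 recovers $\theta$ as the point of $L$ nearest to $x_2$.

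Now remove the communication. Give the agents a common uniform string in $\{0,1\}^c$, and let each of them run her part of the protocol, reading the other's announcements from this string. Every complete run of the original protocol is reproduced with $2^{-c}$ times its original probability. Hence agent 2 still names $\theta$ with probability at least $2^{-c-1}$. On the other hand, local operations of agent 1 do not affect the distribution of agent 2's outcomes. His guess is therefore independent of $\theta$, and so $2^{-c-1}\leq1/|L|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:accuracy}]
Extend each trading scheme by a number $\beta\in[0,1]$, and add $\beta(F(s)-v)\in[-1,1]^d$ to the aggregate demand. The expected profit is bilinear in $\lambda$ and $(a,\beta)$. Its maximum over $(a,\beta)$ is
$$\err^+(\lambda)=\err(\lambda)+\max\big\{0,\ \E\langle F(s)-V,\theta-V\rangle\big\}.$$
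Thus Proposition~\ref{prop:notrade} holds for $\err^+$ and extended schemes.

Begin the schedule with the procedure for $F$. Agent 1 then knows the additional demand at every price, and the proof of Lemma~\ref{lem:hedge} applies with $n+1$ summands. This gives a mediated forecast with $\err^+\leq3(n+1)d\eta$, on a schedule of length $k+O(nd^2b^2)$.

In the sampling argument of Lemma~\ref{lem:sample}, the new term is the positive part of the mean of a quantity in $[-d,d]$. Its expected increase is at most $d/\sqrt m\leq d\eta$. We thus obtain an empirical distribution with $\err^+\leq4(n+1)d\eta$, which is at most $\varepsilon/2$ for $b=\lceil\log(8(n+1)d/\varepsilon)\rceil$.

Lemma~\ref{lem:erase} turns this into a protocol of the required length that reaches $\varepsilon$-agreement. Since $x_i=\E(\theta\mid s_i,V)$, we have $\E\|\theta-x_i\|_2^2\leq\E\|\theta-V\|_2^2$. Finally,
$$\|\theta-V\|_2^2\leq\|\theta-F(s)\|_2^2+2\langle F(s)-V,\theta-V\rangle,$$
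and the expectation of the last term is at most $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
The function $V=t_1t_2$ is computed by a procedure of length $2$. Lemma~\ref{lem:erase} with $\kappa=0$ gives a protocol of length $8$ after which $x_i=\E(\theta\mid s_i,V)$. Consider agent 1. The term of \eqref{eq:example} that contains $w_2$ has conditional mean zero, because $w_2$ has mean zero and is independent of the other variables. The term that contains $w_1$ vanishes if $t_1=1$. If $t_1=0$, then $V$ is uninformative, and $1-2t_2$ has conditional mean zero. Hence $x_1=(V,\frac12,\ldots,\frac12)$, and by symmetry $x_2=x_1$.

Now take a classical protocol of length $c$ that reaches $\varepsilon$-agreement. Let $\Pi$ consist of the public coins and the announcements. Given the public coins, the inputs and private coins that lead to given announcements form a product set. The two agents' private data therefore remain independent conditioned on $\Pi$, and $x_i=\E(\theta\mid s_i,\Pi)$.

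Let $p_i=\bP(t_i=1\mid\Pi)$. The first coordinates of $x_1$ and $x_2$ are $t_1p_2$ and $t_2p_1$. Considering only the event $\{t_1=1,\,t_2=0\}$, we get
$$\varepsilon\geq\E\big[p_1(1-p_2)p_2\big]\geq\E\big[(1-p_1)(1-p_2)p_1p_2\big]=\E\big[p_1p_2\one_{t_1=t_2=0}\big].$$
So the probability that $t_1=t_2=0$ and $\min\{p_1,p_2\}>1/4$ is at most $16\varepsilon\leq1/16$. Also, $\bP(\|x_1-x_2\|_1>16\varepsilon)\leq1/16$. Since $\bP(t_1=t_2=0)=1/4$, we may assume, exchanging the agents' roles if necessary, that the event
$$A=\big\{t_1=t_2=0,\ \ p_2\leq1/4,\ \ \|x_1-x_2\|_1\leq16\varepsilon\big\}$$
has probability at least $1/16$.

When $t_1=t_2=0$, the last $d-1$ coordinates of $4(x_1-x_2)$ equal
$$(1-2p_2)w_1-(1-2p_1)w_2+\E\big((1-t_2)w_2\mid\Pi\big)-\E\big((1-t_1)w_1\mid\Pi\big).$$
On $A$ we have $1-2p_2\geq1/2$, so $w_1$ lies within $\ell_1$ distance $128\varepsilon$ of a point determined by $(\Pi,w_2)$. At most one point of $W$ does. Given the public coins and $w_2$, which are independent of $w_1$, there are at most $2^c$ possible values of $\Pi$. Therefore $1/16\leq\bP(A)\leq2^c/|W|$. The bound follows from $|W|\geq(257\varepsilon)^{-(d-1)}$.
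\end{proof}

\end{document}
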